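# A short proof of Siu's theorem for positive pluriharmonic currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh, Nguyen and Nguyên recently proved that Siu's analyticity and decomposition theorems hold for positive $dd^c$-closed currents on compact Kähler manifolds. Their proof uses the duality between the pseudoeffective and movable cones and the theory of tangent currents. We give a short proof of the full theorem that uses neither. Its core is one Cauchy–Schwarz inequality for smooth functions.

## 1. Introduction

For a positive $dd^c$-closed current $T$, let $\nu(T,x)$ be its Lelong number at $x$, and put $E_c(T)=\{x:\nu(T,x)\ge c\}$.

**Theorem** (Dinh–Nguyen–Nguyên [DNN, Theorem 1.2]). *Let $T$ be a positive $dd^c$-closed current of bidimension $(q,q)$ on a compact Kähler manifold $X$. For every $c>0$, the set $E_c(T)$ is analytic of dimension at most $q$. Moreover,*
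$$T=\sum_{i\in I}\lambda_i[V_i]+T_0,$$
*where $I$ is at most countable, $\lambda_i>0$, the $V_i$ are irreducible analytic sets of dimension $q$, and $T_0$ is a positive $dd^c$-closed current such that $E_c(T_0)$ is analytic of dimension at most $q-1$ for every $c>0$.*

### Previous work

For closed currents this is Siu's theorem [Siu], which holds on any complex manifold. For $dd^c$-closed currents the local statement is false. Dinh and Lawrence [DL] treated rectifiable currents. Vigny [V1] reduced the compact Kähler problem to bidegree $(1,1)$. Chiose and Toma [CT] obtained a related decomposition on compact surfaces.

To my knowledge, the only previous proof of the full theorem is the one in [DNN]. It is an induction on $\dim X$. Besides Siu's theorem and resolution of singularities, it uses:

1. Vigny's reduction to bidegree $(1,1)$.
2. The fact that the class of a positive $dd^c$-closed $(1,1)$-current is pseudoeffective. Through work of Toma and Fu–Xiao, this rests on the cone duality proved by Witt Nyström [WN] for projective manifolds and by Tosatti [To] in general.
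3. The Alessandrini–Bassanelli theory of transforms of $dd^c$-closed currents under modifications.
4. The theory of tangent currents to $dd^c$-closed currents, due to Dinh, Sibony and Nguyên (see [Ng]).
5. Bassanelli's cut-off and support theorems.

### What is new

The proof below uses none of 1–5. It needs no induction and treats all bidimensions at once. Its inputs are the textbook facts listed in Section 2. We do not address the other results of [DNN], such as their theorem on movable classes.

We approximate $\nu(T,\cdot)$ by smooth functions $h_L$ that see $T$ at scale $e^{-L}$. The new ingredient is Lemma 3. It says that changing a Kähler potential by less than $\varepsilon^2L$ raises the Monge–Ampère average of $h_L$ by at most $O(\varepsilon)$.

Now take a desingularized subvariety, and finitely many points on it where $\nu(T,\cdot)$ exceeds its average by a fixed amount. By Lemma 3, the extremal function of the balls of radius $e^{-L}$ around these points has oscillation at least $\varepsilon^2L$, with $\varepsilon$ independent of the number of points. In the limit we get a quasi-plurisubharmonic function with Lelong number at least $\varepsilon^2$ at all such points. So these points are not Zariski dense, and analyticity follows at once.

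### Sources of the ideas

The function $-Lh_L$ is a truncated Lelong–Skoda potential [Sk1], built from a kernel of the kind used in [DS, V1]. Lemma 1 adapts Demailly's comparison argument for Lelong numbers [De, Ch. III]. Lemma 3 is in the spirit of capacity estimates for the Dinh–Sibony complex Sobolev space [V2, DKN]. Producing poles from extremal functions is a standard device (see [GZ]). As in [DNN], we argue on a component of the Zariski closure of $E_c(T)$ and appeal to the classical theorem for closed $(1,1)$-currents.

## 2. Conventions and classical facts

We use $dd^c=\frac i\pi\partial\bar\partial$. Positivity of currents is meant in the weak sense. (If $T$ is strongly positive, the proof shows that $T_0$ is too.) The product of a positive $dd^c$-closed current with smooth closed semipositive $(1,1)$-forms is again positive and $dd^c$-closed.

If $q=0$, then $T$ is a finite measure and the theorem is its decomposition into atomic and non-atomic parts. So we assume that $q\ge1$, and that $X$ is connected, of dimension $n$, with Kähler form $\omega$.

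**(A) Lelong numbers** [Sk2, AB]. In local coordinates, put $\beta=\frac12dd^c|z|^2$ and
$$\nu(T,a,t)=t^{-2q}\int_{B(a,t)}T\wedge\beta^q .$$
As $t\downarrow0$, this decreases to a limit $\nu(T,a)$. The limit is independent of the coordinates and upper semicontinuous in $a$.

**(B) A logarithmic kernel.** After multiplying $\omega$ by a large constant, there is a function $\rho\le0$ on $X\times X$, smooth off the diagonal, which satisfies there
$$\rho(x,y)=\log\operatorname{dist}(x,y)+O(1),\qquad \omega(x)+\omega(y)+dd^c\rho\ge0 .$$
Indeed, blow up the diagonal, and let $s$ be the canonical section of the line bundle of the exceptional divisor. The usual proof that a blow-up is Kähler [Vo, Prop. 3.24] gives a metric on this bundle whose curvature is at most a multiple of the pull-back of $\omega(x)+\omega(y)$. Take $\rho=\log|s|-\text{const}$.

**(C) Quasi-plurisubharmonic functions.** Let $(Y,\eta)$ be a compact connected Kähler manifold of dimension $k\ge1$ with $\int_Y\eta^k=1$. A function $u\not\equiv-\infty$ is *$\eta$-psh* if $u+g$ is plurisubharmonic (psh) for every local potential $g$ of $\eta$. Write $\eta_u=\eta+dd^cu$.

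- **(C1)** The $\eta$-psh functions with maximum $0$ form a compact subset of $L^1(Y)$ [GZ].
- **(C2)** A bounded $\eta$-psh function $u$ is the decreasing limit of smooth $\eta$-psh functions $u_j$ [BK]. The measures $\eta_{u_j}^k$ converge weakly to the probability measure $\eta_u^k$ [BT].
- **(C3)** For every nonempty open set $G\subset Y$ there is a bounded $\eta$-psh function $u\ge0$, the *extremal function* of $G$, such that $u=0$ on $G$ and $\eta_u^k$ is supported on $\overline G$ [GZ, Theorem 5.2].
- **(C4)** If $\varphi$ is $\eta$-psh and $\kappa>0$, then the points where $\varphi$ has Lelong number at least $\kappa$ lie in a proper analytic subset of $Y$. This is a weak form of Siu's theorem for psh functions [Siu].

**(D) Resolution of singularities** (Hironaka; see [BM]). Every irreducible analytic set $Z\subset X$ is the image of a holomorphic map $f:Y\to X$, where $Y$ is a compact connected Kähler manifold with $\dim Y=\dim Z$. Here $Y$ is Kähler because it is a submanifold of an iterated blow-up of $X$ along smooth centres.

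## 3. Smooth approximation of the Lelong number

We begin with a standard local comparison. In a chart, write $B_t=\{|z|<t\}$ and $\nu(t)=\nu(T,0,t)$. All balls are assumed relatively compact in the chart. For $v$ smooth near $\overline B_t$, put
$$M_t(v)=\int_{B_t}T\wedge(dd^cv)^q .$$

Let $g$ be a smooth function and $\gamma$ a smooth closed $(q-1,q-1)$-form near $\overline B_t$. If $g$ and its first derivatives vanish on $\partial B_t$, then
$$\int_{B_t}T\wedge dd^cg\wedge\gamma=0. \tag{1}$$
To see this, take cut-off functions $\theta_j\in C_c^\infty(B_t)$ equal to $1$ on $B_{t-1/j}$, with first derivatives $O(j)$ and second derivatives $O(j^2)$. Since $dd^cT=0$, identity (1) holds for $\theta_jg$. The forms $dd^c(\theta_jg)$ are uniformly bounded and tend pointwise to $dd^cg$ on $B_t$. Dominated convergence gives (1).

By (1), $M_t(v)$ depends only on $v$ and its first derivatives along $\partial B_t$. On that sphere, $\log|z|$ agrees to first order with $|z|^2/(2t^2)+\text{const}$. Hence
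$$M_t(v)=s^q\,\nu(t)\quad\text{if } v=s\log|z|+\text{const near }\partial B_t. \tag{2}$$

**Lemma 1.** *Let $C>0$ and $\Lambda>1$ satisfy $\delta:=2C/\log\Lambda\le1$. Let $v$ be smooth and psh near $\overline B_{\Lambda t}$, with $\big|v-\log|z|\big|<C$ for $t/\Lambda\le|z|\le\Lambda t$. Then*
$$(1-\delta)^q\,\nu(t/\Lambda)\le M_t(v)\le(1+\delta)^q\,\nu(\Lambda t).$$

*Proof.* Consider the psh functions $w_\pm=\log|z|-C\pm\delta\log(|z|/t)$. Both are smaller than $v$ on $\partial B_t$. Also $w_+>v$ on $\partial B_{\Lambda t}$, and $w_->v$ on $\partial B_{t/\Lambda}$.

Let $v_+$ equal $v$ on $B_t$, and a regularized maximum of $v$ and $w_+$ on $t\le|z|\le\Lambda t$. It is smooth and psh, and equals $w_+$ near $\partial B_{\Lambda t}$. By positivity and (2),
$$M_t(v)\le M_{\Lambda t}(v_+)=(1+\delta)^q\nu(\Lambda t).$$

Let $v_-$ be a regularized maximum of $v$ and $w_-$ near the shell $t/\Lambda\le|z|\le t$, extended smoothly in any way to the inner ball. It is psh near the shell, equals $v$ near $\partial B_t$, and equals $w_-$ near $\partial B_{t/\Lambda}$. So
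$$M_t(v)=M_t(v_-)\ge M_{t/\Lambda}(v_-)=(1-\delta)^q\nu(t/\Lambda).\qquad\square$$

Fix a smooth convex function $\chi$ on $\mathbb R$ with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=t$ for $t\ge1$. For $L\ge1$, truncate the kernel by setting $\rho_L=\chi(\rho+L)-L$. This function is smooth on $X\times X$. Since $0\le\chi'\le1$ and $\chi''\ge0$,
$$-L\le\rho_L\le0,\qquad \omega(x)+\omega(y)+dd^c\rho_L\ge0. \tag{3}$$
Moreover, uniformly in $x$, $y$ and $L$,
$$\rho_L(x,y)=\log\big(\operatorname{dist}(x,y)+e^{-L}\big)+O(1). \tag{4}$$

For $a\in X$, define
$$\mu_{L,a}=T\wedge\big(\omega+dd^c\rho_L(\cdot,a)\big)^q,\qquad h_L(a)=-\frac1L\int_X\rho_L(\cdot,a)\,d\mu_{L,a}.$$
The measure $\mu_{L,a}$ is positive. Its mass is $\|T\|:=\int_XT\wedge\omega^q$, because $dd^cT=0$. The function $h_L$ is smooth, and $0\le h_L\le\|T\|$.

**Lemma 2.** *Let $a\in X$. If $\operatorname{dist}(a_L,a)=O(e^{-L})$ as $L\to\infty$, then $h_L(a_L)\to\nu(T,a)$.*

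*Proof.* Take a chart centred at $a$, with $\omega=dd^cg$ near $\overline B_1$. The function $v_L=g+\rho_L(\cdot,a_L)$ is smooth and psh, and $\mu_{L,a_L}(B_t)=M_t(v_L)$. By (4),
$$\rho_L(\cdot,a_L)=\log\big(\operatorname{dist}(\cdot,a)+e^{-L}\big)+O(1)\quad\text{on }X. \tag{5}$$
So $\big|v_L-\log|z|\big|<C$ for $e^{-L}\le|z|\le1$, with $C$ independent of $L$. Apply Lemma 1 with $\Lambda=L$, first for $t=Le^{-L}$ and then for $t=L^{-2}$. We get
$$\mu_{L,a_L}(B_{Le^{-L}})\to\nu(T,a),\qquad \mu_{L,a_L}(B_{L^{-2}})\to\nu(T,a).$$
In particular, the mass between these two balls tends to $0$.

The weight $-\rho_L(\cdot,a_L)/L$ takes values in $[0,1]$. By (5), it is $1-O(L^{-1}\log L)$ on the smaller ball and $O(L^{-1}\log L)$ outside the larger one. Since the total mass is fixed, the lemma follows. $\square$

## 4. The key inequality

Let $(Y,\eta)$ be as in (C), and let $f:Y\to X$ be holomorphic.

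**Lemma 3.** *There is a constant $A\ge0$ with the following property. If $L\ge1$, $0<\varepsilon\le1$, and $u$ is an $\eta$-psh function with $0\le u<\varepsilon^2L$, then*
$$\int_Y(h_L\circ f)\,\eta_u^k\ \le\ \int_Y(h_L\circ f)\,\eta^k+3A\varepsilon .$$

*Proof.* We may assume that $u$ is smooth. Indeed, $h_L\circ f$ is continuous, and by compactness of $Y$ the approximants in (C2) satisfy $0\le u_j<\varepsilon^2L$ for large $j$.

We work on $X\times Y$ and omit pull-backs by the two projections. Put
$$v(x,y)=\rho_L(x,f(y)),\qquad \Omega=\omega(x)+(f^*\omega+\eta)(y).$$
Then $\Omega+dd^cu\ge0$, and $\Omega+dd^cv\ge0$ by (3). The current
$$R=T\wedge(\Omega+dd^cv)^q\wedge\sum_{j=0}^{k-1}\eta_u^j\wedge\eta^{k-1-j}$$
is positive, $dd^c$-closed and of bidimension $(1,1)$ on $X\times Y$. Since $dd^cT=0$, its mass
$$A:=\int R\wedge\Omega=k\int T\wedge\Omega^{q+1}\wedge\eta^{k-1}$$
does not depend on $u$ or $L$.

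For smooth real functions $\phi,\psi$ on $X\times Y$, put
$$D(\phi,\psi)=-\int\phi\,dd^c\psi\wedge R .$$
This bilinear form need not be symmetric, since $R$ need not be closed. It has the following three properties.

**(i)** $D(\phi,\phi)\ge0$. Indeed, $\int dd^c(\phi^2)\wedge R=0$, so $D(\phi,\phi)=\int d\phi\wedge d^c\phi\wedge R$.

**(ii)** If $\Omega+dd^c\psi\ge0$, then $|D(\phi,\psi)|\le A(\max\phi-\min\phi)$. Indeed, $dd^c\psi\wedge R$ is the difference of the positive measures $(\Omega+dd^c\psi)\wedge R$ and $\Omega\wedge R$, and both have mass $A$.

**(iii)** $D(v,u)=L\int_Y(h_L\circ f)(\eta_u^k-\eta^k)$. Indeed,
$$dd^cu\wedge R=T\wedge(\Omega+dd^cv)^q\wedge(\eta_u^k-\eta^k).$$
The last factor has top degree on $Y$, so only the restriction of $\Omega+dd^cv$ to the fibres $X\times\{y\}$ contributes. This restriction is $\omega+dd^c\rho_L(\cdot,f(y))$, and Fubini's theorem gives the formula.

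Now apply (i) to $\phi=u-\varepsilon v$, and then use (ii):
$$\begin{aligned}
\varepsilon D(v,u)&\le D(u,u)-\varepsilon D(u,v)+\varepsilon^2D(v,v)\\
&\le A\varepsilon^2L+A\varepsilon^3L+A\varepsilon^2L\ \le\ 3A\varepsilon^2L .
\end{aligned}$$
Divide by $\varepsilon L$ and use (iii). $\square$

## 5. Analyticity

**Proposition 4.** *Let $f:Y\to X$ be as in Section 4, and put $\bar\nu=\int_Y\nu(T,f(y))\,\eta^k(y)$.*

*(a) If $c>\bar\nu$, then $f^{-1}(E_c(T))$ lies in a proper analytic subset of $Y$.*

*(b) If $c\le\bar\nu$, then $f^{-1}(E_c(T))=Y$.*

*Proof.* (a) We may assume that $F=f^{-1}(E_c(T))$ is nonempty. Choose $\varepsilon\in(0,1]$ with $3A\varepsilon<c-\bar\nu$. Let $(y_j)_{j\ge1}$ be a dense sequence in $F$, with repetitions allowed. For each $j$, fix a chart $\zeta_j$ centred at $y_j$ whose image contains the closed unit ball. Put
$$G_{N,L}=\bigcup_{j\le N}\{|\zeta_j|<e^{-L}\}.$$

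Fix $N$. Since $f$ is Lipschitz, Lemma 2 gives
$$\liminf_{L\to\infty}\ \min_{\overline{G_{N,L}}}\,h_L\circ f\ \ge\ c .$$
By Lemma 2 and dominated convergence, $\int_Y(h_L\circ f)\,\eta^k\to\bar\nu$. So we can choose $L=L_N\ge N$ such that
$$h_L\circ f>\int_Y(h_L\circ f)\,\eta^k+3A\varepsilon\quad\text{on }\overline{G_{N,L}}. \tag{6}$$

Let $u_N$ be the extremal function of $G_{N,L_N}$ given by (C3). The probability measure $\eta_{u_N}^k$ is supported where (6) holds, so $u_N$ violates the conclusion of Lemma 3. Therefore $\max u_N\ge\varepsilon^2L_N$. The $\eta$-psh function $\varphi_N=u_N-\max u_N$ thus satisfies
$$\max_Y\varphi_N=0,\qquad \varphi_N\le-\varepsilon^2L_N\ \text{ on }G_{N,L_N}.$$
By (C1), a subsequence converges in $L^1$ and almost everywhere to an $\eta$-psh function $\varphi$.

Fix $j$, and let $g\le0$ be a smooth potential of $\eta$ near $\{|\zeta_j|\le1\}$. For $N\ge j$, the function
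$$t\mapsto\sup_{|\zeta_j|<e^t}(\varphi_N+g)$$
is convex, because $\varphi_N+g$ is psh. It is at most $0$ at $t=0$, and at most $-\varepsilon^2L_N$ at $t=-L_N$. Hence
$$\varphi_N+g\le\varepsilon^2\log|\zeta_j|\quad\text{for } e^{-L_N}<|\zeta_j|<1 .$$
Letting $N\to\infty$, we get $\varphi+g\le\varepsilon^2\log|\zeta_j|$ almost everywhere on the unit ball. This holds everywhere on the ball, since both sides are psh.

So $\varphi$ has Lelong number at least $\varepsilon^2$ at every $y_j$. By (C4), all the $y_j$ lie in one proper analytic subset of $Y$. This subset is closed, so it contains $F$.

(b) By (a), $\nu(T,f(y))\le\bar\nu$ for almost every $y$. Since $\bar\nu$ is the mean value, equality holds almost everywhere. So for $c\le\bar\nu$ the set $f^{-1}(E_c(T))$ is dense in $Y$. It is also closed, by (A). $\square$

**Proof that $E_c(T)$ is analytic.** Let $\Sigma$ be the smallest analytic subset of $X$ containing $E_c(T)$, and let $Z$ be an irreducible component of $\Sigma$. We must show that $Z\subset E_c(T)$. By minimality of $\Sigma$, the set $E_c(T)\cap Z$ lies in no proper analytic subset of $Z$. This settles the case where $Z$ is a point.

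If $\dim Z\ge1$, take $f:Y\to X$ with image $Z$ as in (D). Suppose that $f^{-1}(E_c(T))$ lies in a proper analytic subset $W$ of $Y$. Then $E_c(T)\cap Z\subset f(W)$. By Remmert's proper mapping theorem, $f(W)$ is an analytic subset of $Z$ of smaller dimension, which is a contradiction. So case (a) of Proposition 4 does not occur. By case (b), $Z=f(Y)\subset E_c(T)$. $\square$

## 6. Dimension and decomposition

The rest is routine. We give a direct argument, so that no cut-off or support theorem is needed.

**Lemma 5.** *Let $c>0$, and let $V\subset E_c(T)$ be an irreducible analytic set of dimension $k$. Then $k\le q$. If $k=q$, then $T\ge c[V]$.*

*Proof.* Since $[V]$ has no mass on the singular locus of $V$, it suffices to work near a regular point. Choose coordinates $z=(z',z'')\in\mathbb C^k\times\mathbb C^{n-k}$ centred there and defined near $\overline B_1$, in which $V=\{z''=0\}$. Split $\beta=\beta'+\beta''$ accordingly. Consider the measures $\sigma=T\wedge\beta^q$ and $\tau=[V]\wedge\beta^k$.

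Let $K\subset V\cap B_{1/2}$ be compact, and let $K_t$ be its $t$-neighbourhood. Every ball of radius $t$ has $\tau$-measure at most $t^{2k}$. By (A) and Fubini's theorem, for small $t$,
$$c\,t^{2q}\,\tau(K)\le\int_K\sigma(B(a,t))\,d\tau(a)\le t^{2k}\sigma(K_t).$$
Letting $t\to0$ shows that $k\le q$, and that $\mathbf 1_V\sigma\ge c\,\tau$ on $B_{1/2}$ if $k=q$.

Now let $k=q$. We show that the positive current $S=\mathbf 1_VT$ on $B_{1/2}$ is tangent to $V$. For $0<\delta\le1$, let $\psi$ be a regularized maximum of the psh functions $(|z''|^2+\delta^2)^{1/2}$ and $4|z|^2-2$. It equals the first on $B_{1/2}$ and the second near $\partial B_1$. At points of $V\cap B_{1/2}$ we have $dd^c\psi=\delta^{-1}\beta''$. By positivity and (1),
$$\delta^{-1}\int_{B_{1/2}}S\wedge\beta''\wedge\beta^{q-1}\le\int_{B_1}T\wedge dd^c\psi\wedge\beta^{q-1}=8\,\sigma(B_1).$$
Letting $\delta\to0$ gives $S\wedge\beta''\wedge\beta^{q-1}=0$.

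It follows that the trace measure $S\wedge(\beta'+s^2\beta'')^q$ of $S$ in the coordinates $(z',sz'')$ does not depend on $s>0$. In any coordinates, the coefficients of a positive current are dominated by a dimensional constant times its trace measure [De, III.1.14]. Letting $s\to\infty$, we see that $S$ annihilates every test form containing a factor $dz''_j$ or $d\bar z''_j$.

So if a test form $\Phi$ restricts to $\phi\,\beta'^q$ on $V$, then
$$\langle S,\Phi\rangle=\int_V\phi\,d\sigma,\qquad \langle[V],\Phi\rangle=\int_V\phi\,d\tau .$$
Since $\mathbf 1_V\sigma\ge c\,\tau$, we conclude that $T\ge S\ge c[V]$ on $B_{1/2}$. $\square$

**End of the proof of the Theorem.** By Section 5 and Lemma 5, each $E_c(T)$ is analytic of dimension at most $q$.

Let $(V_i)_{i\in I}$ be the family of all irreducible analytic sets of dimension $q$ for which
$$\lambda_i:=\inf_{V_i}\nu(T,\cdot)>0 .$$
Each $V_i$ is an irreducible component of $E_{1/m}(T)$ for some integer $m\ge1$, so $I$ is at most countable.

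By Lemma 5, $T\ge\lambda_i[V_i]$ for each $i$. The currents $[V_i]$ are carried by the pairwise disjoint Borel sets $V_i\setminus\bigcup_{j\ne i}V_j$. Hence every finite partial sum of $\sum\lambda_i[V_i]$ is at most $T$. The series therefore converges in mass to a positive closed current, and
$$T_0=T-\sum_{i\in I}\lambda_i[V_i]$$
is positive and $dd^c$-closed.

By what we have already proved, $E_c(T_0)$ is analytic of dimension at most $q$ for every $c>0$. Suppose that it has an irreducible component $V$ of dimension $q$. Since $T\ge T_0$, we have $V=V_i$ for some $i$. Now $T\ge T_0+\lambda_i[V_i]$, and $\nu([V_i],\cdot)\ge1$ on $V_i$. Thus $\nu(T,\cdot)\ge c+\lambda_i$ on $V_i$, which contradicts the definition of $\lambda_i$. Hence $\dim E_c(T_0)\le q-1$. $\blacksquare$
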